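# The facial order of a completely semidistributive lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hanson proved that the wide intervals of torsion classes of a τ-tilting finite algebra, ordered componentwise, form a semidistributive lattice. We prove that the binuclear intervals of a complete lattice $L$ form a completely semidistributive lattice if and only if $L$ is completely semidistributive. The construction preserves bialgebraicity and, for bialgebraic lattices, complete congruence uniformity. In particular, the wide intervals of every abelian length category form a complete lattice with all these properties. We also prove Hanson's conjecture on cover relations, and show that the semistable intervals alone need not form a lattice.

## 1. Introduction

Let $L$ be a complete lattice. An interval $I=[I^-,I^+]$ is *conuclear* if $I^+$ is the join of $I^-$ and the atoms of $I$. It is *nuclear* if the dual condition holds. An interval that is both is called *binuclear*, or here simply a *face*. Following Hanson [H], we order the set $\mathsf F(L)$ of faces by
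$$I\le H\iff I^-\le H^-\ \text{ and }\ I^+\le H^+ .$$

A lattice is *completely semidistributive* if it is complete and satisfies the following law and its dual, for all nonempty families $(y_s)$:
$$x\wedge y_s=z\ \text{ for all } s\quad\Longrightarrow\quad x\wedge\bigvee_s y_s=z. \tag{SD}$$

### Previous results

When $L$ is the weak order of a finite Coxeter group, $\mathsf F(L)$ is the facial weak order of [KLNPS, PR]. To my knowledge, the strongest known results are the following.

- Dermenjian, Hohlweg and Pilaud [DHP] proved that the facial weak order is a lattice, and that congruences of the weak order lift to it.
- With McConville [DHMP], they proved that the facial weak order of a central arrangement is a lattice when its poset of regions is one. They proved semidistributivity for simplicial arrangements, and determined the homotopy types of intervals.
- Hanson [H, Theorem 6.4, Corollary 7.16] proved that $\mathsf F(\operatorname{tors}A)$ is a semidistributive lattice when $A$ is τ-tilting finite. For a general abelian length category, he partitioned this poset into completely semidistributive lattices [H, Theorem 8.4].
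- *Assuming that $\mathsf F(L)$ is a lattice*, Hanson proved that it is semidistributive when $L$ is finite semidistributive. Under the same assumption, it is a weak κ-lattice when $L$ is well separated and completely semidistributive [H, Theorem 7.13, Corollary 7.15].
- Philippe and Pilaud [PP] proved congruence uniformity for the facial weak order of type A and for the facial $s$-weak order.

For general $L$, the poset $\mathsf F(L)$ is not a lattice [H, Example 2.11].

### New results

**Theorem A.** *Let $L$ be a complete lattice. Then $\mathsf F(L)$ is a completely semidistributive lattice if and only if $L$ is.*

There is no finiteness, geometric or categorical hypothesis. The lattice property is new already for finite semidistributive lattices. The terms in the next theorem are recalled where they are used.

**Theorem B.** *Let $L$ be completely semidistributive.*

1. *The faces with any given set of labels are closed under nonempty meets and joins. This partitions $\mathsf F(L)$ into completely semidistributive lattices, one of which is isomorphic to $L$.*
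2. *$\mathsf F(L)$ is spatial, co-spatial or well separated if and only if $L$ has the same property.*
3. *If $L$ is algebraic, or bialgebraic, then so is $\mathsf F(L)$.*
4. *If $L$ is bialgebraic, for example finite, then $\mathsf F(L)$ is completely congruence uniform if and only if $L$ is.*
5. *A surjective complete homomorphism $L\to L'$ induces a surjective complete homomorphism $\mathsf F(L)\to\mathsf F(L')$.*

Part 1 solves the problem in [H, Remark 8.6]. Theorem A and part 2 answer [H, Question 7.14] for all completely semidistributive lattices. Since weak orders are congruence uniform [CLM], part 4 shows that the facial weak order of every finite Coxeter group is congruence uniform.

**Theorem C.** *The wide intervals of any abelian length category form a completely semidistributive, well separated, bialgebraic and completely congruence uniform lattice. Moreover, [H, Conjecture 5.9] holds for every finite-dimensional algebra.*

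Section 7 shows that wide intervals cannot be replaced by semistable intervals in Theorem C. It also answers the question in [H, Remark 4.19]. We do not characterize the lattices $L$ for which $\mathsf F(L)$ is merely a lattice.

## 2. Labels and faces

Unless stated otherwise, $L$ is completely semidistributive. Let $J=J(L)$ be its set of completely join-irreducible elements. For $j\in J$, let $j_*$ be the greatest element strictly below $j$. For a completely meet-irreducible element $m$, define $m^*$ dually.

By (SD), for $j\in J$ there is a greatest element $m_j$ with $m_j\ge j_*$ and $m_j\not\ge j$. The following facts are standard (cf. [RST]). We prove them to show that no further hypothesis is needed.

**Lemma 2.1.** *The map $j\mapsto m_j$ is a bijection onto the completely meet-irreducible elements. Moreover:*

1. *If $x\ge j_*$, or if $x\le m_j^*$, then exactly one of $j\le x$ and $x\le m_j$ holds.*
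2. *For each cover $u\lessdot v$ there is a unique $j\in J$ with $j\le v$ and $u\le m_j$, called its label. It satisfies $j_*\le u$, $v\le m_j^*$, $v=u\vee j$ and $u=v\wedge m_j$.*
3. *The element $j$ labels an upper cover of $x$ if and only if $j_*\le x$ and $(x\vee j)\wedge m_j=x$.*

*Proof.* Let $u\lessdot v$. By (SD) and its dual, $\{x\le v: x\not\le u\}$ has a least element $j$, and $\{x\ge u:x\not\ge v\}$ has a greatest element $m$. Then $j\in J$ with $j_*=j\wedge u$. Dually, $m$ is completely meet-irreducible with $m^*=m\vee v$.

Since $m^*\ge j$, the element $m$ is maximal in $\{x\ge j_*:x\not\ge j\}$, so $m=m_j$. Dually, $j$ is the least element of $\{x\le m^*:x\not\le m\}$. Applying this to all covers $j_*\lessdot j$ and $m\lessdot m^*$ gives the bijection and (1).

We have also proved (2) except for uniqueness. Suppose $k\in J$, $k\le v$ and $u\le m_k$. Then $k\not\le u$, so $j\le k$. If $j<k$, then $k\le v=u\vee j\le m_k$, which is impossible.

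The conditions in (3) are necessary by (2). Suppose they hold, so that $j\not\le x$. If $x\le z<x\vee j$, then $z\le m_j$ by (1), and so $z=x$. Thus $x\lessdot x\vee j$, with label $j$. ∎

Passing to the dual lattice interchanges $j$ and $m_j$. Let $U(x)$ be the set of labels of upper covers of $x$.

**Lemma 2.2.** *Let $S\subseteq U(x)$ and $y=x\vee\bigvee S$. Then $[x,y]$ is a face. Its atoms are the elements $x\vee j$, and its coatoms are the elements $y\wedge m_j$, for $j\in S$. Both corresponding covers have label $j$. In particular, nuclear and conuclear intervals coincide.*

For well separated lattices, the last assertion is [BH, Corollary 7.9].

*Proof.* For distinct $j,k\in U(x)$, the covers $x\vee j$ and $x\vee k$ are distinct, so $j\not\le x\vee k$. Lemma 2.1(1) gives
$$x\vee k\le m_j. \tag{2.1}$$
Hence $y\le m_j$ for $j\in U(x)\setminus S$, which identifies the atoms.

Let $j\in S$. By (2.1), $y\le m_j^*$, and $c=y\wedge m_j$ lies above $x$ and above every $k\in S\setminus\{j\}$. If $c<z\le y$, then $z\not\le m_j$. Hence $j\le z$, and so $z=y$. Thus $c\lessdot y$, with label $j$.

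Put $w=y\wedge\bigwedge_{j\in S}m_j$. Then $w\wedge x=x$, and $w\wedge(x\vee j)=x$ for every $j\in S$. By (SD), $w=w\wedge y=x$. So $[x,y]$ is nuclear, and the dual of the first paragraph shows that it has no other coatoms.

Every conuclear interval has the form considered, so it is nuclear. The converse is dual. ∎

Write $S(I)$ for the common set of labels of the atoms and of the coatoms of a face $I$. Then
$$I^+=I^-\vee\bigvee S(I),\qquad I^-=I^+\wedge\bigwedge_{j\in S(I)}m_j. \tag{2.2}$$
For $j\in J$ define four faces:
$$e_j=[j_*,j],\qquad v_j=[j,j],\qquad v^j=[m_j,m_j],\qquad e^j=[m_j,m_j^*].$$

**Lemma 2.3.** *Let $I$ be a face and $j\in J$.*

1. *$e_j\le I$ if and only if $j\le I^-$ or $j\in S(I)$.*
2. *$I\le e^j$ if and only if $I^+\le m_j$ or $j\in S(I)$.*

*Proof.* In (1), sufficiency is clear. Suppose $e_j\le I$ and $j\not\le I^-$. As $j_*\le I^-$, we have $I^-\le m_j$. But $I^+\not\le m_j$, so some atom $a$ of $I$ is not below $m_j$. Then $j\le a$, so $j$ labels $I^-\lessdot a$. Part (2) is dual. ∎

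## 3. Proof of Theorem A

**Theorem 3.1.** *$\mathsf F(L)$ is a complete lattice. The meet $K$ of a nonempty family $(I_s)$ is given by*
$$K^-=\bigwedge_s I_s^-,\qquad S(K)=\Big\{j\in\bigcup_s S(I_s):\ \text{for every } s,\ j\le I_s^-\text{ or } j\in S(I_s)\Big\}.$$
*Joins are given dually. In particular, the top of a join is the join of the tops.*

*Proof.* Let $x=\bigwedge_s I_s^-$, and let $R$ be the displayed set. Fix $j\in R$. Then $j_*\le x\le m_j$. Put $w=(x\vee j)\wedge m_j\ge x$. For each $s$ there are two cases.

- If $j\le I_s^-$, then $w\le x\vee j\le I_s^-$.
- If $j\in S(I_s)$, then $w\le(I_s^-\vee j)\wedge m_j=I_s^-$.

Thus $w=x$, and $j\in U(x)$ by Lemma 2.1(3). By Lemma 2.2, $K=[x,x\vee\bigvee R]$ is a face with $S(K)=R$. It is a lower bound of the family.

Let $H$ be any lower bound. Then $H^-\le x$. If $j\in S(H)$, then $e_j\le H\le I_s$ for all $s$. By Lemma 2.3, either $j\le x$ or $j\in R$. So $H^+\le K^+$ by (2.2), and $K$ is the meet.

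Finally, $[\hat1,\hat1]$ is the greatest face. The statement for joins follows by duality. ∎

**Theorem 3.2.** *$\mathsf F(L)$ is completely semidistributive.*

*Proof.* By duality it suffices to prove (SD). Suppose $X\wedge Y_s=Z$ for all $s$. Put $Y=\bigvee_sY_s$ and $H=X\wedge Y\ge Z$. Write $h=H^-$ and $z=Z^-$. Since $z\le h\le X^-$ and $X^-\wedge Y_s^-=z$, we have
$$h\wedge Y_s^-=z\quad\text{for all } s. \tag{3.1}$$

*Step 1: $h=z$.* Suppose $h>z$. The element $Y^+=\bigvee_sY_s^+$ is the join of all the $Y_s^-$ and all the atoms of all the $Y_s$. Also $h\wedge Y^+=h$. By (3.1) and (SD) in $L$, some atom $a$ of some $Y_t$ satisfies $h\wedge a>z$.

Let $j$ be the label of $Y_t^-\lessdot a$. Then $(h\wedge a)\wedge m_j=h\wedge Y_t^-=z$, so $h\wedge a\not\le m_j$. Since $h\wedge a\le m_j^*$, Lemma 2.1(1) gives $j\le h$.

Thus $e_j\le X$ and $e_j\le Y_t$. Hence $e_j\le Z\le Y_s$ for every $s$. If $j\le Y_s^-$ for some $s$, then (3.1) gives $j\le z\le Y_t^-\le m_j$, which is impossible. By Lemma 2.3, $j\in S(Y_s)$, and so $Y_s\le e^j$, for every $s$. Therefore $Y\le e^j$. This gives $j\le h\le Y^-\le m_j$, a contradiction.

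*Step 2: $H^+=Z^+$.* Let $j\in S(H)$. Since $j\le Y^+$, some $Y_t^+$ is not below $m_j$. By Step 1, $j_*\le z\le Y_t^-$. So Lemma 2.1(1) gives $j\le Y_t^+$, and $e_j\le Y_t$. Also $e_j\le H\le X$, so $e_j\le Z$. By (2.2), $H^+\le Z^+$. ∎

For the converse in Theorem A, let $L$ be any complete lattice. For a face $I$, we have $I\le[x,x]$ if and only if $I^+\le x$, and $[x,x]\le I$ if and only if $x\le I^-$. So the injection $x\mapsto[x,x]$ preserves all meets and joins. Complete semidistributivity therefore passes from $\mathsf F(L)$ to $L$. This proves Theorem A.

*Proof of Theorem B(1).* By Theorem 3.1 and its dual, a nonempty meet or join $K$ of faces $I_s$ satisfies
$$\bigcap_sS(I_s)\subseteq S(K)\subseteq\bigcup_sS(I_s).$$
So each nonempty fibre of $I\mapsto S(I)$ is closed under nonempty meets and joins, and inherits complete semidistributivity. The fibre over $\varnothing$ consists of the faces $[x,x]$. ∎

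## 4. The structure of $\mathsf F(L)$

By Theorem A, Section 2 applies to $\mathsf F(L)$ itself. We write $\kappa$ for its bijection from Lemma 2.1. By (2.2), every face satisfies
$$I=[I^-,I^-]\vee\bigvee_{j\in S(I)}e_j. \tag{4.1}$$
Part (1) below was found by Hanson under additional hypotheses [H, 7.11–7.13].

**Proposition 4.1.**

1. *The completely join-irreducible faces are the $e_j$ and $v_j$ for $j\in J$. They satisfy*
$$(e_j)_*=[j_*,j_*],\qquad (v_j)_*=e_j,\qquad \kappa(e_j)=v^j,\qquad\kappa(v_j)=e^j.$$
*Dually, $(v^j)^*=e^j$ and $(e^j)^*=[m_j^*,m_j^*]$.*
2. *Let $j\ne k$, $p\in\{e_j,v_j\}$ and $q\in\{e_k,v_k\}$. Then $p\le\kappa(q)$ if and only if $j\le m_k$.*

*Proof.* (1) By (4.1), a completely join-irreducible face is some $e_j$ or some $[x,x]$. In the second case $x\in J$, since $x\mapsto[x,x]$ preserves joins.

Conversely, if $H<v_j$, then $H^-<j$, so $H\le e_j$. The only faces with top $j$ are $e_j$ and $v_j$. So $H<e_j$ implies $H\le[j_*,j_*]$.

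If $H\ge[j_*,j_*]$ and $H\not\ge e_j$, then $j\not\le H^+$, so $H\le v^j$. If $H\ge e_j$ and $H\not\ge v_j$, then $j\in S(H)$, so $H\le e^j$. The faces $v^j$ and $e^j$ themselves satisfy these respective conditions. This determines $\kappa$.

(2) If $j\le m_k$, then $p\le v_j\le v^k\le\kappa(q)$. If $p\le\kappa(q)$, then $e_j\le e^k$. As $S(e_j)=\{j\}$, Lemma 2.3(2) gives $j\le m_k$. ∎

**Proposition 4.2.** *We have $I\lessdot H$ in $\mathsf F(L)$ if and only if, for some $j\in J$, one of the following holds:*

1. *$I^-=H^-$ and $S(H)=S(I)\sqcup\{j\}$. The label is then $e_j$.*
2. *$I^+=H^+$ and $S(I)=S(H)\sqcup\{j\}$. The label is then $v_j$.*

*Proof.* The faces with bottom $x$ form a convex subset of $\mathsf F(L)$. By Lemma 2.2, it is isomorphic to the power set of $U(x)$. So (1) describes exactly the covers with equal bottoms. In that case $e_j\le H$, and $I\le v^j$ by (2.1), so the label is $e_j$. Dually, (2) describes the covers with equal tops.

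Now take any cover $I\lessdot H$. If its label is $e_j$, then $H\le(v^j)^*=e^j$ and $I=H\wedge v^j$. Hence $I^-=H^-\wedge m_j=H^-$. If its label is $v_j$, then $e_j\le I$ and $H=I\vee v_j$. Hence $H^+=I^+\vee j=I^+$. ∎

We obtain an analogue, for every finite semidistributive lattice, of the homotopy theorem of [DHMP].

**Corollary 4.3.** *Let $L$ be finite and $I<H$ in $\mathsf F(L)$. If $[I^-,H^+]$ is a face with label set $S(I)\cup S(H)$, then the open interval $(I,H)$ is homotopy equivalent to a sphere of dimension $|S(I)\triangle S(H)|-2$. Otherwise it is contractible.*

*Proof.* By Lemma 2.2 for $\mathsf F(L)$, no proper subset of the $d$ atoms of $[I,H]$ has join $H$. By the crosscut theorem [Bj, Theorem 10.8], $(I,H)$ is a homotopy $(d-2)$-sphere if $H$ is a join of upper covers of $I$, and is contractible otherwise.

A set of upper covers of $I$ consists of faces $I\vee v_j$ for $j\in P\subseteq S(I)$, and faces $I\vee e_j$ for $j\in Q\subseteq U(I^-)\setminus S(I)$. The face $Z=I\vee\bigvee_{j\in Q}e_j$ has bottom $I^-$ and labels $S(I)\cup Q$. By Lemma 2.3, a face above $Z$ lies above $v_j$, for $j\in P$, exactly when $j$ is not one of its labels. So $Z\vee\bigvee_{j\in P}v_j$ has top $Z^+$ and labels $S(Z)\setminus P$. These joins are exactly the faces $H$ in the statement, and $d=|P|+|Q|=|S(I)\triangle S(H)|$. ∎

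### Inherited properties

A lattice is *spatial* if every element is a join of completely join-irreducible elements, and *co-spatial* if the dual holds. It is *well separated* if, whenever $x\not\le y$, some $j\in J$ satisfies $j\le x$ and $y\le m_j$. For completely semidistributive lattices, the κ-lattice conditions of [H, Definition 7.4] reduce to spatiality or co-spatiality [H, Proposition 7.5].

*Proof of Theorem B(2).* If $L$ is spatial, then so is $\mathsf F(L)$, by (4.1). Conversely, write $[x,x]$ as a join of faces $e_j$ and $v_j$, and take tops. Co-spatiality is dual.

Let $L$ be well separated and $I\not\le H$. We need $p$ with $p\le I$ and $H\le\kappa(p)$. There are three cases.

- Suppose $I^-\not\le H^+$. Choose $j\le I^-$ with $H^+\le m_j$, and take $p=e_j$.
- Suppose $I^-\le H^+$ and $I^+\not\le H^+$. By (2.2), some $j\in S(I)$ is not below $H^+$. Since $j_*\le H^+$, we get $H^+\le m_j$. Take $p=e_j$.
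- Suppose $I^-\le H^+$ and $I^-\not\le H^-$. Dually, some $j\in S(H)$ satisfies $j\le I^-$. Take $p=v_j$.

Conversely, let $p\in\{e_j,v_j\}$ satisfy $p\le[x,x]$ and $[y,y]\le\kappa(p)$. Then $j\le x$ and $y\le m_j$. So $L$ is well separated if $\mathsf F(L)$ is. ∎

A complete lattice is *algebraic* if every element is a join of compact elements. It is *bialgebraic* if its dual is algebraic too. In an algebraic lattice, every $j\in J$ is compact, and binary meets distribute over directed joins.

*Proof of Theorem B(3).* Let $L$ be algebraic and let $\mathcal D$ be a directed set of faces. Put
$$x=\bigvee_{I\in\mathcal D}I^-,\qquad y=\bigvee_{I\in\mathcal D}I^+,\qquad R=\Big\{j\in\bigcup_{I\in\mathcal D}S(I):j\not\le x\Big\}.$$
Then $y=x\vee\bigvee R$. Let $j\in R\cap S(I_0)$ with $I_0\in\mathcal D$. By Lemma 2.3, $j\in S(I)$ for all $I\ge I_0$ in $\mathcal D$. Hence
$$(x\vee j)\wedge m_j=\bigvee_{I\ge I_0}\big((I^-\vee j)\wedge m_j\big)=x.$$
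So $R\subseteq U(x)$. Thus $[x,y]$ is a face, and it equals $\bigvee\mathcal D$.

It follows that $[c,c]$ is compact whenever $c$ is. To see that $e_j$ is compact, suppose $e_j\le[x,y]$. If $j\le x$, then $j\le I^-$ for some $I\in\mathcal D$. Otherwise $j\in S([x,y])$. Choose $I\in\mathcal D$ with $j\le I^+$. Since $I\le[x,y]\le e^j$, Lemma 2.3(2) gives $j\in S(I)$. In both cases $e_j\le I$.

By (4.1), $\mathsf F(L)$ is algebraic. The bialgebraic case follows by duality. ∎

## 5. Congruences

A lattice congruence *contracts* $j\in J$ if it identifies $j_*$ and $j$. By Lemma 2.1(2), it identifies the ends of a cover exactly when it contracts the label. We say that $k$ *forces* $j$ if every congruence contracting $k$ contracts $j$.

The lattice $L$ is *completely congruence uniform* in the sense of [DIRRT] exactly when forcing is antisymmetric on $J$. For finite $L$ this is ordinary congruence uniformity.

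For distinct $j,k\in J$, define two kinds of *step* from $j$ to $k$:
$$j\nearrow k\iff j\not\le m_k\text{ and }j\le m_k^*,\qquad\qquad j\searrow k\iff k\not\le m_j\text{ and }k_*\le m_j.$$
The next lemma is a form of the standard description of forcing (cf. [FJN, DIRRT, RST]).

**Lemma 5.1.** *Let $L$ be bialgebraic. Then $k$ forces $j$ if and only if a possibly empty sequence of steps leads from $j$ to $k$. Hence $L$ is completely congruence uniform if and only if there is no cycle of steps.*

*Proof.* Suppose a congruence contracts $k$. If $j\nearrow k$, then $j=j\wedge m_k^*\equiv j\wedge m_k\le j_*$. If $j\searrow k$, then $m_j=m_j\vee k_*\equiv m_j\vee k\ge m_j^*$. In both cases $j$ is contracted.

Conversely, let $X\subseteq J$ be the set reachable from $j$. We claim that, for all $x,y\in L$,
$$\exists\, i\in X:\ i\le y,\ i\not\le x\qquad\iff\qquad\exists\, l\in X:\ x\le m_l,\ y\not\le m_l.$$
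Given $i$, compactness and Zorn's lemma provide an element $m\ge x$ maximal subject to $i\not\le m$. It is completely meet-irreducible with $m^*=m\vee i$, so $m=m_l$ for some $l$. Then $l=i$ or $i\nearrow l$, so $l\in X$. Also $y\not\le m_l$. The other implication is dual.

Thus two elements lie above the same members of $X$ if and only if they lie below the same $m_l$ with $l\in X$. The first description of this equivalence relation shows that it respects meets. The second shows that it respects joins. It contracts exactly $J\setminus X$, so no $k\notin X$ forces $j$. ∎

The following proposition determines the whole forcing relation of $\mathsf F(L)$ when $L$ is bialgebraic.

**Proposition 5.2.** *Let $p\in\{e_j,v_j\}$ and $q\in\{e_k,v_k\}$ be distinct. Then*
$$p\nearrow q\iff q=v_k\text{ and }j\nearrow k,\qquad\qquad p\searrow q\iff q=e_k\text{ and }j\searrow k.$$
*In particular, there is no step between $e_j$ and $v_j$.*

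*Proof.* We use Proposition 4.1 throughout.

If $p\nearrow e_k$, then $p\le e^k$ and $p\not\le v^k$. Lemma 2.3 gives $k\in S(p)$, so $p=e_k$, which is excluded.

Next, $p\nearrow v_k$ means that $p\not\le e^k$ and $j\le m_k^*$. This fails for $p=e_k$. For $j\ne k$ it is equivalent to $j\nearrow k$.

If $p\searrow v_k$, then $e_k\le\kappa(p)$ and $v_k\not\le\kappa(p)$. For $p=e_k$ the first condition fails. For $j\ne k$ the two conditions contradict Proposition 4.1(2).

Finally, $p\searrow e_k$ means that $e_k\not\le\kappa(p)$ and $k_*\le m_j$. This fails for $p=v_k$. For $j\ne k$ it is equivalent to $j\searrow k$. ∎

*Proof of Theorem B(4).* By Theorem B(3), Lemma 5.1 applies to both lattices. By Proposition 5.2, a cycle of steps in $\mathsf F(L)$ projects to one in $L$. Conversely, a cycle in $L$ lifts: replace each $k$ by $v_k$ if the step entering it is $\nearrow$, and by $e_k$ otherwise. ∎

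*Proof of Theorem B(5).* Let $\pi:L\to L'$ be a surjective complete homomorphism. Taking greatest preimages preserves meets. Lifting the hypothesis of (SD) in this way and then applying $\pi$ proves (SD) in $L'$. The dual law follows dually.

Since $\pi$ maps intervals onto intervals, it sends each cover to a cover or a point. So $\pi I=[\pi I^-,\pi I^+]$ is conuclear for every face $I$, and hence is a face.

Let $J_0=\{j\in J:\pi j\ne\pi j_*\}$. For $j\in J_0$, we have $\pi j\in J(L')$ with $(\pi j)_*=\pi j_*$. Moreover,
$$\pi j\le\pi x\iff j\le x,$$
because $j\not\le x$ implies $j\wedge x\le j_*$. In particular, $\pi$ is injective on $J_0$. The least preimage of any element of $J(L')$ lies in $J_0$, so $\pi(J_0)=J(L')$.

A cover labelled $j$ maps to a cover labelled $\pi j$ if $j\in J_0$, and to a point otherwise. By Lemma 2.2, $S(\pi I)=\pi(S(I)\cap J_0)$. The formula of Theorem 3.1 now shows that $I\mapsto\pi I$ preserves meets. Dually, it preserves joins. It is surjective by (4.1) applied in $L'$. ∎

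## 6. Torsion classes

Let $\mathcal A$ be an essentially small abelian length category. Write $\mathsf T(M)$ for the smallest torsion class containing $M$. We use the following known results.

- The lattice $\operatorname{tors}\mathcal A$ is completely semidistributive and well separated. The map $B\mapsto\mathsf T(B)$ is a bijection from isomorphism classes of bricks to $J$, and $m_{\mathsf T(B)}={}^\perp B$. See [BCZ, BTZ, DIRRT, En, RST], as collected in [H, Examples 7.3 and 7.8].
- An interval $I$ is a face if and only if it is *wide*, meaning that its heart $\mathcal W(I)=(I^-)^\perp\cap I^+$ is a wide subcategory. In that case $\mathcal T\mapsto\mathcal T\cap\mathcal W(I)$ is an isomorphism $I\to\operatorname{tors}\mathcal W(I)$ [AP, Theorems 1.4 and 1.6].

The atoms of a wide interval $I$ therefore correspond to the simple objects $B$ of $\mathcal W(I)$. By Lemma 2.1(2), their labels are the $\mathsf T(B)$.

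Theorem 3.1 now reads as follows. The meet of wide intervals $I_s$ has bottom $\bigcap_sI_s^-$. A brick is simple in its heart exactly when it is simple in some $\mathcal W(I_s)$ and, for every $s$, it lies in $I_s^-$ or is simple in $\mathcal W(I_s)$.

*Proof of the first assertion of Theorem C.* By Theorems A and B, it suffices to show that $\operatorname{tors}\mathcal A$ is bialgebraic and completely congruence uniform. For module categories this is in [DIRRT]. Here is a proof for length categories.

Directed unions of torsion classes are torsion classes, so every $\mathsf T(M)$ is compact. Hence $\operatorname{tors}\mathcal A$ is algebraic. The same argument for torsion-free classes gives the dual statement.

Suppose $\mathsf T(B)\nearrow\mathsf T(C)$. Then ${}^\perp C$ is maximal among torsion classes not containing $B$. Let $Y$ be the image of a nonzero map $B\to C$. Among the nonzero images of endomorphisms of $Y$, choose $C'$ of least length. It is a brick, a quotient of $B$, and a subobject of $C$. Thus ${}^\perp C\subseteq{}^\perp C'$ and $B\notin{}^\perp C'$. By maximality the two classes are equal, so $C\cong C'$. Hence $C$ is a proper quotient of $B$.

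Dually, $\mathsf T(B)\searrow\mathsf T(C)$ makes $C$ a proper subobject of $B$. Every step lowers length, so there are no cycles, and Lemma 5.1 applies. ∎

Now let $A$ be a finite-dimensional algebra. We need two more known facts.

- **(F1)** If $\mathcal T\subsetneq\mathcal U$ are torsion classes and $\mathcal T$ is functorially finite, then there is a functorially finite $\mathcal T'$ with $\mathcal T\lessdot\mathcal T'\subseteq\mathcal U$. The dual also holds [DIJ, Theorem 3.1, Example 3.5].
- **(F2)** If one endpoint of a wide interval is functorially finite, then so is the other. Such intervals, which we call *functorially finite*, are exactly those attached to the cones of the $g$-vector fan ([AP, Corollary 6.8]; see [H, Section 4]).

The following is [H, Conjecture 5.9], with the necessary strict inequality in its hypothesis. It completes the proof of Theorem C.

**Theorem 6.1.** *Let $K<I$ be wide intervals in $\operatorname{tors}A$, with $K$ functorially finite. Then there is a functorially finite wide interval $K'$ with $K\lessdot K'\le I$.*

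*Proof.* By Proposition 4.2 and (F2), every cover of $K$ is functorially finite. So it suffices to find an upper cover of $K$ below $I$.

If some $j\in S(K)$ satisfies $j\le I^-$, take $K'=K\vee v_j$. It covers $K$ by Proposition 4.2.

Otherwise, Lemma 2.3 gives $S(K)\subseteq S(I)$. Put
$$u=I^+\wedge\bigwedge_{j\in S(K)}m_j,\qquad\text{so that}\quad K^-\le I^-\le u.$$
Suppose $u=K^-$. Then $I^-=K^-$. By (2.1), an atom of $I$ with label outside $S(K)$ would lie below $u$. So $S(I)=S(K)$ and $I=K$, a contradiction.

Hence $K^-<u$, and (F1) gives a cover $K^-\lessdot a\le u$. Its label $k$ satisfies $k\le u$, so $k\notin S(K)$. Take $K'=[K^-,K^+\vee k]$. ∎

## 7. The semistable intervals alone

Let $A$ have $n$ simple modules, and let $\theta\in\mathbb R^n$. Let $\mathcal T_\theta$ consist of the modules all of whose nonzero quotients $N$ satisfy $\theta\cdot[N]>0$. Define $\overline{\mathcal T}_\theta$ in the same way with $\ge0$.

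The intervals $I_\theta=[\mathcal T_\theta,\overline{\mathcal T}_\theta]$ are wide. They form Hanson's *facial semistable order* $\mathrm{TF}(A)$. It contains the poset $g\text{-}\mathrm{TF}(A)$ of functorially finite wide intervals. Both equal $\mathsf F(\operatorname{tors}A)$ when $A$ is τ-tilting finite [H, Section 4]. Directly from the definitions,
$$\theta\le\eta\text{ coordinatewise}\quad\Longrightarrow\quad I_\theta\le I_\eta. \tag{7.1}$$
Write $\operatorname{f-tors}A$ for the poset of functorially finite torsion classes.

**Theorem 7.1.**

1. *$g\text{-}\mathrm{TF}(A)$ is a lattice if and only if $\operatorname{f-tors}A$ is. It is then a sublattice of $\mathsf F(\operatorname{tors}A)$, and so is semidistributive.*
2. *If $\mathrm{TF}(A)$ is a lattice, then so is $\operatorname{f-tors}A$.*

*Proof.* (1) Suppose $\operatorname{f-tors}A$ is a lattice. By (F1), the meet of $\mathcal T$ and $\mathcal U$ in it cannot be strictly smaller than $\mathcal T\cap\mathcal U$. With the dual statement, this shows that it is a sublattice of $\operatorname{tors}A$. Theorem 3.1 and (F2) then show that $g\text{-}\mathrm{TF}(A)$ is a sublattice of $\mathsf F(\operatorname{tors}A)$.

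Conversely, let $K$ be the meet of $[\mathcal T,\mathcal T]$ and $[\mathcal U,\mathcal U]$ in $g\text{-}\mathrm{TF}(A)$. Then $K^+$ is the meet of $\mathcal T$ and $\mathcal U$ in $\operatorname{f-tors}A$. Joins are dual.

(2) Let $\mathcal T=\mathsf T(M)$ and $\mathcal U=\mathsf T(N)$ be functorially finite. Let $I_\theta$ be the join of $[\mathcal T,\mathcal T]$ and $[\mathcal U,\mathcal U]$ in $\mathrm{TF}(A)$.

An interval $I_\eta$ is an upper bound of these two exactly when $M\oplus N\in\mathcal T_\eta$. This condition consists of finitely many strict linear inequalities. So it holds for $\eta=\theta-\varepsilon(1,\dots,1)$ with $\varepsilon>0$ small, and then $I_\theta\le I_\eta$. By (7.1), $I_\rho=I_\theta$ for all $\rho$ in the box $\eta\le\rho\le\theta$.

Asai [As, Theorem 1.4] proved that if $\{\rho:I_\rho=I_\theta\}$ has nonempty interior, then it is the open cone of a two-term silting complex. Thus $I_\theta=[\mathcal V,\mathcal V]$ with $\mathcal V$ functorially finite. This $\mathcal V$ is the join of $\mathcal T$ and $\mathcal U$ in $\operatorname{f-tors}A$. Meets are dual. ∎

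For a finite connected acyclic quiver $Q$ and an algebraically closed field $k$, the poset $\operatorname{f-tors}kQ$ is a lattice exactly when $Q$ is Dynkin or has at most two vertices [IRTT]. For every other such quiver, neither $\mathrm{TF}(kQ)$ nor $g\text{-}\mathrm{TF}(kQ)$ is a lattice. So of the three posets that coincide in Hanson's theorem, only the poset of all wide intervals is always a lattice.

Finally, Hanson asks whether every relation in $\mathrm{TF}(A)$ arises from (7.1) for suitable representatives [H, Remark 4.19]. The answer is no, even for chambers of a τ-tilting finite algebra. The obstruction is of the kind known from non-realizable triples of permutations (cf. [Asi]).

**Proposition 7.2.** *The preprojective algebra of type $A_5$ has chambers $C<D$ in the facial semistable order such that no $\theta\in C$ and $\eta\in D$ satisfy $\theta\le\eta$ coordinatewise.*

*Proof.* By [Mi], the chambers are the Weyl chambers. In coordinates $\theta_i=x_i-x_{i+1}$, take
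$$C:\ x_3>x_6>x_5>x_2>x_1>x_4,\qquad D:\ x_2>x_3>x_6>x_1>x_4>x_5.$$
The pairs $i<j$ with $x_i>x_j$ on $C$ are $14,24,34,35,36$. These five inequalities also hold on $D$. So a generic segment from $C$ to $D$ crosses walls $\theta_i+\dots+\theta_{j-1}=0$ only from the negative to the positive side.

At a crossing point $\rho$, the points $\rho\mp\varepsilon(1,\dots,1)$ lie in the chambers before and after the crossing. By (7.1) and transitivity, $C<D$.

Now let $f=\theta_1+\theta_3+\theta_5$. Then
$$f=(x_3-x_6)+(x_5-x_2)+(x_1-x_4)>0\ \text{ on } C,$$
$$f=(x_3-x_2)+(x_1-x_6)+(x_5-x_4)<0\ \text{ on } D.$$
Since $f$ is coordinatewise nondecreasing, the claim follows. ∎

## References

- [AP] S. Asai, C. Pfeifer, *Wide subcategories and lattices of torsion classes*, Algebr. Represent. Theory 25 (2022).
- [As] S. Asai, *The wall-chamber structures of the real Grothendieck groups*, Adv. Math. 381 (2021).
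- [Asi] A. Asinowski, *Suballowable sequences of permutations*, Dagstuhl Seminar Proceedings 06201 (2006).
- [BCZ] E. Barnard, A. Carroll, S. Zhu, *Minimal inclusions of torsion classes*, Algebr. Comb. 2 (2019).
- [BH] E. Barnard, E. J. Hanson, *Exceptional sequences in semidistributive lattices and the poset topology of wide subcategories*, arXiv:2209.11734.
- [Bj] A. Björner, *Topological methods*, in Handbook of Combinatorics, Elsevier, 1995.
- [BTZ] E. Barnard, G. Todorov, S. Zhu, *Dynamical combinatorics and torsion classes*, J. Pure Appl. Algebra 225 (2021).
- [CLM] N. Caspard, C. Le Conte de Poly-Barbut, M. Morvan, *Cayley lattices of finite Coxeter groups are bounded*, Adv. Appl. Math. 33 (2004).
- [DHMP] A. Dermenjian, C. Hohlweg, T. McConville, V. Pilaud, *The facial weak order on hyperplane arrangements*, arXiv:1910.03511.
- [DHP] A. Dermenjian, C. Hohlweg, V. Pilaud, *The facial weak order and its lattice quotients*, Trans. Amer. Math. Soc. 370 (2018).
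- [DIJ] L. Demonet, O. Iyama, G. Jasso, *τ-tilting finite algebras, bricks and g-vectors*, arXiv:1503.00285.
- [DIRRT] L. Demonet, O. Iyama, N. Reading, I. Reiten, H. Thomas, *Lattice theory of torsion classes: beyond τ-tilting theory*, arXiv:1711.01785.
- [En] H. Enomoto, *From the lattice of torsion classes to the posets of wide subcategories and ICE-closed subcategories*, Algebr. Represent. Theory 26 (2023).
- [FJN] R. Freese, J. Ježek, J. B. Nation, *Free Lattices*, Amer. Math. Soc., 1995.
- [H] E. J. Hanson, *A facial order for torsion classes*, arXiv:2305.06031. Numbering follows the May 2023 version.
- [IRTT] O. Iyama, I. Reiten, H. Thomas, G. Todorov, *Lattice structure of torsion classes for path algebras*, Bull. Lond. Math. Soc. 47 (2015).
- [KLNPS] D. Krob, M. Latapy, J.-C. Novelli, H. D. Phan, S. Schwer, *Pseudo-permutations I: first combinatorial and lattice properties*, FPSAC 2001.
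- [Mi] Y. Mizuno, *Classifying τ-tilting modules over preprojective algebras of Dynkin type*, Math. Z. 277 (2014).
- [PP] E. Philippe, V. Pilaud, *Geometric realizations of the s-weak order and its lattice quotients*, arXiv:2405.02092.
- [PR] P. Palacios, M. Ronco, *Weak Bruhat order on the set of faces of the permutohedron and the associahedron*, J. Algebra 299 (2006).
- [RST] N. Reading, D. Speyer, H. Thomas, *The fundamental theorem of finite semidistributive lattices*, Selecta Math. 27 (2021).
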